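\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Ftwo}{\ensuremath{\mathbb{F}_2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Lower Bound of 22 for $3\times3$ Matrix Multiplication over $\mathbb{Z}$ with Transposed Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{$3\times3$ Matrix Multiplication with Transposed Blocks}
\institute{}
\maketitle

\begin{abstract}
A recursive $3\times3$ algorithm would beat Strassen's if it used at most 21 multiplications.
Rudich and Rousseau excluded this for integer constants, and their bound of 22 has since been raised to the optimal 23.
Both results concern algorithms that only add, scale and multiply blocks.
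A recursive algorithm can also transpose blocks at negligible cost, and Rosowski has used this to save multiplications at larger sizes.

We prove that a $3\times3$ algorithm with integer constants needs 22 multiplications even when it may transpose blocks, so no such algorithm beats Strassen's.
We obtain the optimal bound of 23 whenever six of its products are used in only one orientation.
The main step is that two independent $3\times3$ products need at least 43 multiplications over \Ftwo.
The proof takes published bounds for Wang's table as input and uses no new computation.
\end{abstract}

\section{Introduction}

Strassen's seven products for $2\times2$ matrices remain correct when the entries are square blocks, and recursion turns them into an $O(n^{\log_2 7})$ algorithm~\cite{strassen69}.
A $3\times3$ algorithm with $r$ products gives the exponent $\log_3 r$ in the same way.
This is below Strassen's $2.807$ for $r\le21$ and above it for $r\ge22$.
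The smallest known value of $r$ is Laderman's 23~\cite{laderman}.

For integer constants, the lower bound moved from Bl\"aser's 19~\cite{blaser} to 23 during 2026.
Wang reached 20 by tabulating restricted problems over \Ftwo~\cite{wang20}.
Wang~\cite{wang21} and Yang et al.~\cite{yang21} then reached 21.
Rudich and Rousseau sharpened the table and proved 22, concluding that no recursive $3\times3$ algorithm with integer constants beats Strassen's~\cite{rr}.
Tomar~\cite{tomar} and the authors of~\cite{optimal} proved 23.

These bounds do not cover every algorithm that recurses.
Transposing a block costs no more than adding two blocks, so it does not affect the exponent.
It does allow products such as $(A_{11}+B_{21}^{\top})(A_{22}^{\top}+B_{12})$, which can be used once as they are and once transposed.
Rosowski built recursive algorithms of this kind with integer constants, and for several sizes they used fewer products than the best bilinear algorithms then tabulated (495 against 514 for $9\times9$)~\cite{rosowski}.
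Such an algorithm with $r$ products need not give a bilinear algorithm with $r$ products.
A direct application of the bound 23 gives only $r\ge21$ (Section~\ref{sec:results}), which leaves room to beat Strassen.

We make three contributions:
(1) we prove that every $3\times3$ algorithm with integer constants that works on blocks, with transposition allowed, uses at least 22 multiplications;
(2) we raise this to the optimal 23 unless all but five of its products are used in both orientations;
and (3) we prove that two independent $3\times3$ products have rank at least 43 over \Ftwo, and hence over $\mathbb{Z}$.
We do not reach 23 for all transposing algorithms, or 46 for two products.

\section{Background}

\subsection{Decompositions}

A \emph{decomposition} of a trilinear form writes it as a sum of \emph{terms}, each a product of three linear forms, one in each argument.
The \emph{rank} is the least possible number of terms.
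Multiplication of $3\times3$ matrices corresponds to the form $\tr(XYZ)$.

For two products, take six copies $V_d^i$ of $\Ftwo^{3\times3}$, indexed by a \emph{direction} $d\in\mathbb{Z}/3$ and a \emph{side} $i\in\{1,2\}$.
Put $V_d=V_d^1\oplus V_d^2$, and write $X^i$ for the component of $X$ on side $i$.
Two independent products correspond to the form
\[
\tau(X,Y,Z)=\tr(X^1Y^1Z^1)+\tr(X^2Y^2Z^2)
\]
on $V_0\times V_1\times V_2$.
This form is unchanged by shifting the directions cyclically and by exchanging the sides.

\subsection{Wang's Table}

For a subspace $L\subseteq\Ftwo^{3\times3}$, let $R(L)$ be the rank of $\tr(XYZ)$ when $X$ is confined to $L$.
By cyclic symmetry, confining $Y$ or $Z$ to $L$ instead gives the same number.
Wang's table lists the subspaces up to transposition and multiplication by invertible matrices on either side.
Its row $9-\ell$ holds the subspaces of dimension $\ell$.

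Let $\row L$ be the dimension of the span of all rows of all matrices in $L$, and define $\col L$ likewise.
We call $L$ \emph{full} if $\row L=\col L=3$.
In a decomposition for $L$, the forms in $Y$ span at least $3\row L$ dimensions and the forms in $Z$ span at least $3\col L$.
Therefore
\begin{equation}\label{eq:span}
R(L)\ge 3\max(\row L,\col L).
\end{equation}

We use three published facts.

\medskip
\noindent\textbf{(F1)} If $\dim L=\ell$, then $R(L)\ge R_\ell$, where $R_\ell$ is the smallest lower bound in row $9-\ell$ of~\cite[Table~1]{rr}:
\[
\begin{array}{c|cccccccccc}
\ell & 0&1&2&3&4&5&6&7&8&9\\ \hline
R_\ell & 0&3&6&9&11&14&15&18&20&22\\
18-2\ell+R_\ell & 18&19&20&21&21&22&21&22&22&22
\end{array}
\]

\noindent\textbf{(F2)} If $\dim L=\ell\in\{4,6\}$ and $R(L)=R_\ell$, then $L$ is not full.
Indeed, the same table has only one class with lower bound at most 11 in row~5, and only one with lower bound at most 15 in row~3.
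Matrices supported on a $2\times2$ corner and on a $2\times3$ corner have $R\le11$ and $R\le15$ respectively~\cite{hk}.
So these are the two classes, and neither is full.

\medskip
\noindent\textbf{(F3)} $R(\Ftwo^{3\times3})=23$~\cite{tomar,optimal}.

\section{What Is Claimed and How to Check It}

We use the straight-line programs of~\cite{rr}.
A step reads a block of $A$ or $B$, adds, subtracts or multiplies two earlier values, scales a value by an integer, or stores a value as a block of the output.
A \emph{transposing program} has one more kind of step, which transposes an earlier value.
Only multiplications of two values are counted.

Consider the paths from a given multiplication to the outputs that pass through no other multiplication.
We call the multiplication \emph{one-way} if the number of transpositions has the same parity on all of these paths.
In a program without transpositions, every multiplication is one-way.

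\begin{theorem}\label{thm:main}
Suppose a transposing program returns $AB$ for all $3\times3$ grids $A,B$ of real $6\times6$ blocks.
Then it uses at least 22 multiplications.
If at least six of its multiplications are one-way, it uses at least 23.
\end{theorem}

A program that works on blocks of every size satisfies the hypothesis, so Theorem~\ref{thm:main} contains the main theorem of~\cite{rr}.
Its second part extends the bound of~\cite{tomar,optimal}.
We derive both parts from a statement about $\tau$.

\begin{theorem}\label{thm:two}
Consider a decomposition of $\tau$ over \Ftwo\ with $N$ terms.
\begin{enumerate}
\item[(a)] $N\ge43$.
\item[(b)] If for some direction $d$ at least six terms have a factor in direction $d$ that vanishes on $V_d^1$, then $N\ge45$.
\end{enumerate}
\end{theorem}

Part (a) uses (F1) and (F2), and part (b) also uses (F3).
The only other external result is the matroid union theorem, which we state where it is needed.
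We take (F1)--(F3) from their computer-assisted proofs.
Everything else can be checked by hand, and none of it has been formalized in Lean.

\section{Programs and Decompositions}

\begin{lemma}\label{lem:program}
A program as in Theorem~\ref{thm:main} with $r$ multiplications yields a decomposition of $\tau$ with $2r$ terms, some possibly zero.
Each one-way multiplication contributes a term whose factor in $Z$ vanishes on $V_2^1$.
\end{lemma}

\begin{proof}
Correctness is a polynomial identity in the entries of the blocks, so it also holds for complex blocks.
Let $J=\left(\begin{smallmatrix}0&I_3\\ I_3&0\end{smallmatrix}\right)$.
Since $J$ is symmetric and invertible, there is a complex matrix $G$ with $G^{\top}G=J$.
For complex $3\times3$ matrices $u,\bar u$, put
\[
[u,\bar u]=G\,\diag(u,\bar u^{\top})\,G^{-1}.
\]
This block determines $u$ and $\bar u$ and depends linearly on them.
Direct calculation gives
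\[
[u,\bar u]^{\top}=[\bar u,u],\qquad [u,\bar u]\,[w,\bar w]=[uw,\bar w\bar u].
\]

Let $E_{pq}$ denote the $3\times3$ matrix units.
Run the program on
\[
A_{ij}=[\alpha_{ij}E_{12},\ \alpha'_{ij}E_{23}],\qquad
B_{jk}=[\beta_{jk}E_{23},\ \beta'_{jk}E_{12}],
\]
with independent scalars $\alpha_{ij},\alpha'_{ij},\beta_{jk},\beta'_{jk}$.
By induction on the steps, both components of every value have the form $\lambda E_{12}+\mu E_{23}+qE_{13}$.
Here $\lambda$ is an integer linear form in $(\alpha,\beta')$ and $\mu$ is an integer linear form in $(\beta,\alpha')$.
A multiplication creates one scalar product of the form $\lambda\mu$ in each component, and $q$ is an integer combination of the scalar products created so far.

Output $(i,k)$ equals
\[
\bigl[(\alpha\beta)_{ik}E_{13},\ (\beta'^{\top}\alpha'^{\top})_{ki}E_{13}\bigr].
\]
So the $2r$ scalar products compute the pair $(X^1Y^1,X^2Y^2)$, where $X=(\alpha,\beta'^{\top})$ and $Y=(\beta,\alpha'^{\top})$.
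Reducing the coefficients modulo 2 gives the decomposition of $\tau$.

A multiplication ignores the coefficients $q$ of its operands, and a transposition exchanges the two components.
Hence one of the two scalar products of a one-way multiplication never reaches the first component of an output.
\qed
\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:two}.
Part (a) gives $2r\ge43$, so $r\ge22$.
With six one-way multiplications, part (b) gives $2r\ge45$, so $r\ge23$.

\section{Two Products and Wang's Table}

Fix a decomposition
\[
\tau(X,Y,Z)=\sum_{t=1}^{N} f_{t,0}(X)\,f_{t,1}(Y)\,f_{t,2}(Z).
\]
We look for two disjoint sets of terms, each computing a restricted problem on one side.
Where one set involves many variables of the other side, substitution makes it pay for them.
Where it involves few, the other set must compute a larger restricted problem.

\subsection{Patches}

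For a subspace $W\subseteq V_d$, let $\supp W$ be the set of terms $t$ for which $f_{t,d}$ is not identically zero on $W$.
For a set $P$ of terms, let $P^c$ be its complement, and put
\[
W[P]=\{w\in W: f_{t,d}(w)=0\text{ for all }t\in P\},\qquad
\rk_W(P)=\dim W-\dim W[P].
\]
Thus $\rk_W$ is the rank function of the matroid formed by the restrictions of the $f_{t,d}$ to $W$.

A \emph{patch of type $(i,d)$} is a set $P$ of terms, labelled with a side $i$ and a direction $d$.
Let $j$ be the other side.
The two \emph{free spaces} of the patch are $V_{d+1}^j[P]$ and $V_{d+2}^j[P]$.
Its \emph{overlap} and its \emph{value} are
\[
\sigma(P)=\rk_{V_{d+1}^j}(P)+\rk_{V_{d+2}^j}(P),\qquad v(P)=|P|-\sigma(P).
\]
The dimensions of the two free spaces add up to $18-\sigma(P)$, and the support of each lies in $P^c$.

For subspaces $L\subseteq V_d^i$ and $L'\subseteq V_e^i$ on the same side, with $e\ne d$, define
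\[
g(L,L')=
\begin{cases}
(3-\col L)\row L' & \text{if } e=d+1,\\
(3-\row L)\col L' & \text{if } e=d+2.
\end{cases}
\]

\begin{lemma}\label{lem:patch}
For every subspace $L\subseteq V_d^i$ there is a patch $P(L)\subseteq\supp L$ of type $(i,d)$ with $v(P(L))\ge R(L)$.
Moreover, for every $L'\subseteq V_e^i$ with $e\neq d$ and every set of terms $Q\supseteq\supp L\cup\supp L'$,
\begin{equation}\label{eq:bonus}
|Q|\ge R(L)+\sigma(P(L))+g(L,L').
\end{equation}
\end{lemma}

\begin{proof}
We may assume $d=0$. Let $j$ be the side other than $i$, and put
\begin{align*}
U_1&=\{Y\in V_1: XY^i=0\text{ for all }X\in L\}\supseteq V_1^j,\\
U_2&=\{Z\in V_2: Z^iX=0\text{ for all }X\in L\}\supseteq V_2^j.
\end{align*}
Let $I_1,I_2\subseteq\supp L$ be independent for $\rk_{U_1}$ and $\rk_{U_2}$ respectively.
By independence, there is a linear map $\phi:V_1^i\to U_1$ with $f_{t,1}(Y+\phi Y)=0$ for all $t\in I_1$.
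Likewise there is a linear map $\psi:V_2^i\to U_2$ with $f_{t,2}(Z+\psi Z)=0$ for all $t\in I_2$.
For $X\in L$ we have
\[
\tau(X,Y+\phi Y,Z+\psi Z)=\tr(XYZ).
\]
Only the terms in $\supp L\setminus(I_1\cup I_2)$ contribute on the left, so
\[
|\supp L|\ge R(L)+|I_1\cup I_2|.
\]

The matroid union theorem~\cite{edmonds} says that the maximum of $|I_1\cup I_2|$ equals
\[
\min_{P\subseteq\supp L}\bigl(|\supp L\setminus P|+\rk_{U_1}(P)+\rk_{U_2}(P)\bigr).
\]
Let $P=P(L)$ attain this minimum. Then
\begin{equation}\label{eq:rado}
|P|\ge R(L)+\rk_{U_1}(P)+\rk_{U_2}(P)\ge R(L)+\sigma(P),
\end{equation}
which is the first claim.

For the second claim, suppose first that $e=2$.
Let $Y\in U_1[Q]$, $Z\in L'$ and $X\in V_0$.
Every term vanishes at $(X,Y,Z)$: those in $Q$ because of $Y$, and the others because of $Z$.
Hence $Y^iZ=0$ for all $Z\in L'$.
So the columns of $Y^i$ lie in a fixed space of dimension $3-\row L$, and its rows lie in a fixed space of dimension $3-\col L'$.
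The kernel of the map $Y\mapsto Y^i$ on $U_1[Q]$ is $V_1^j[Q]$, and therefore
\[
\dim U_1[Q]\le \dim V_1^j[Q]+(3-\row L)(3-\col L').
\]
Since $\dim U_1=9+3(3-\row L)$, it follows that
\[
\rk_{U_1}(Q)\ge \rk_{V_1^j}(Q)+g(L,L')\ge \rk_{V_1^j}(P)+g(L,L').
\]
We also have $|Q\setminus P|+\rk_{U_1}(P)\ge\rk_{U_1}(Q)$.
Adding $|Q\setminus P|$ to the first inequality of~\eqref{eq:rado} now gives~\eqref{eq:bonus}.
The case $e=1$ is the same, with $U_2$ in place of $U_1$ and with rows and columns exchanged.
\qed
\end{proof}

We fix one choice of $P(L)$ for each $L$.
If $K$ is a free space of a patch $P$, then $P(K)$ is disjoint from $P$.

\subsection{What a Patch Leaves to Its Complement}

For a patch $P$ with free spaces $K$ and $K'$, put
\[
\Phi(P)=\sigma(P)+\max\{R(K),R(K')\}.
\]
If $\ell$ is the larger of their dimensions, then (F1) gives
\begin{equation}\label{eq:phi}
\Phi(P)\ge 18-2\ell+R_\ell .
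\end{equation}

\begin{lemma}\label{lem:free}
Let $P$ be a patch.
\begin{enumerate}
\item[(a)] If $\sigma(P)\le13$, then $\Phi(P)\ge21$ and some free space $K$ has $R(K)\ge9$.
If moreover $\Phi(P)=21$, then both free spaces have the same dimension $\ell\in\{3,4,6\}$, and both have $R=R_\ell$.
\item[(b)] If $\sigma(P)\in\{14,15\}$, then some free space $K$ satisfies $R(K)\ge6$ and
\[
|P^c|\ge 22-\sigma(P)+\sigma(P(K)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two dimensions add up to at least 5, so $\ell\ge3$.
Inequality~\eqref{eq:phi} is strict unless the dimensions are equal and both ranks equal $R_\ell$.
The claims can now be read from the table in (F1).

(b) If a free space $K$ has $R(K)\ge8$, then $|P^c|\ge|P(K)|\ge8+\sigma(P(K))$, which suffices.
Otherwise both free spaces have dimension at most 2 by (F1), and both have $\row\le2$ and $\col\le2$ by~\eqref{eq:span}.
Let $P$ have direction $d$, and let $K_+$ and $K_-$ be its free spaces in directions $d+1$ and $d+2$.
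Put $c=\col K_+$ and $\rho=\row K_-$, so that
\[
g(K_+,K_-)=(3-c)\rho,\qquad g(K_-,K_+)=(3-\rho)c.
\]
If $\sigma(P)=14$, both spaces have dimension 2. Then $c,\rho\in\{1,2\}$, so one of these two numbers is at least 2.
If $\sigma(P)=15$, the dimensions are 2 and 1, and both numbers are at least 1.
In either case there is a free space $K$ of dimension 2 for which the other free space $K'$ gives $g(K,K')\ge16-\sigma(P)$.
Since $R(K)\ge6$, inequality~\eqref{eq:bonus} with $Q=P^c$ finishes the proof.
\qed
\end{proof}

The next lemma shows that the value 21 cannot be attained exactly in all three directions at once.

\begin{lemma}\label{lem:rigid}
There is no set of terms $P$, side $j$ and dimension $\ell\in\{3,4,6\}$ for which all three spaces $K_e=V_e^j[P]$ satisfy
\[
\dim K_e=\ell,\qquad P(K_e)=P^c,\qquad v(P(K_e))=R(K_e)=R_\ell .
\]
\end{lemma}

\begin{proof}
Suppose there are, and put $Q=P^c$.
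Then $|Q|=R(K_e)+\sigma(P(K_e))$, so~\eqref{eq:bonus} forces $g(K_e,K_{e'})=0$ for both $e'\ne e$.
As $K_{e'}\ne0$, each $K_e$ is full.
By (F2), $\ell=3$ and $R(K_e)=9$.
Let $i$ be the side other than $j$, and put $h_e=\rk_{V_e^i}(Q)$. Then
\begin{equation}\label{eq:size}
|Q|=9+h_{e+1}+h_{e+2}\qquad\text{for every }e.
\end{equation}
Also $\supp K_e=Q$, because $P(K_e)\subseteq\supp K_e\subseteq Q$.

Extend scalars to the algebraic closure $k$ of \Ftwo; this changes none of the dimensions.
Consider a 9-term decomposition of the problem restricted to $K_e$.
Since $K_e$ is full, the nine forms in each unrestricted argument are a basis.
The nine forms on $K_e$ are nonzero, since $R(K_e)=9$.
An element of $K_e$ on which none of them vanishes therefore defines a nondegenerate bilinear form in the other two arguments, so it is an invertible matrix.
As $k$ is infinite, we can choose invertible $Y_0\in K_1$ and $Z_0\in K_2$ with $f_{t,1}(Y_0)\ne0$ and $f_{t,2}(Z_0)\neq0$ for all $t\in Q$.

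Let $a,b,c$ be the maps from $V_0,V_1,V_2$ to $k^Q$ that evaluate the factors of the terms in $Q$.
We multiply vectors of $k^Q$ coordinatewise and write $\langle\cdot,\cdot\rangle$ for the dot product.
The terms in $P$ vanish on each $K_e$, so
\begin{equation}\label{eq:onQ}
\langle a(X),\,b(Y)c(Z)\rangle=\tr(X^jY^jZ^j)
\quad\text{if }X\in K_0,\ Y\in K_1\text{ or }Z\in K_2 .
\end{equation}

Put $H=a(V_0^i)$, which has dimension $h_0$.
By~\eqref{eq:onQ}, $b(Y_0)c(V_2)\subseteq H^\perp$.
If $c(Z)=0$, then~\eqref{eq:onQ} gives $Y_0Z^j=0$, so $Z^j=0$.
Hence $\dim c(V_2)=9+h_2$, and this equals $\dim H^\perp$ by~\eqref{eq:size}.
The vector $b(Y_0)$ has no zero coordinate, so $b(Y_0)c(V_2)=H^\perp$.
The same argument gives $b(V_1)c(Z_0)=H^\perp$.

Consequently, for every $Y\in V_1^j$ there is some $Z_Y\in V_2$ with
\[
b(Y)\,c(Z_0)=b(Y_0)\,c(Z_Y).
\]
Pairing both sides with $a(X)$ for all $X\in V_0^j$ gives $Z_Y^j=Y_0^{-1}YZ_0$.
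For $Y,Y'\in V_1^j$, the vector
\[
b(Y)\,c(Z_{Y'})=b(Y)\,b(Y')\,c(Z_0)/b(Y_0)
\]
is symmetric in $Y$ and $Y'$.
Pair it with $a(X)$ for $X\in K_0$, and write $Y=SY_0$ and $Y'=S'Y_0$.
By~\eqref{eq:onQ},
\[
\tr\bigl(Y_0Z_0X\,(SS'-S'S)\bigr)=0\qquad\text{for all }3\times3\text{ matrices }S,S'.
\]
So $Y_0Z_0X$ commutes with every matrix and is a scalar matrix.
This gives $\dim K_0\le1$, contradicting $\ell=3$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}(a)}

Suppose $N\le42$.
Call a patch \emph{large} if its value is at least 6, and let $s$ be the least overlap of a large patch.

\medskip
\noindent\textbf{(1) Large patches exist, and $s\le13$.}
Embed the field $\mathbb{F}_8$ in $V_0^1$ as a three-dimensional space whose seven nonzero elements are invertible.
A linear form is nonzero on at most four of them.
So one of the seven spans a line $L$ with $|\supp L|\le\frac47\cdot42=24$.
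By~\eqref{eq:span}, the patch $P_*=P(L)$ has value at least 9, and hence overlap at most 15.

If $s\ge14$, then Lemma~\ref{lem:free}(b) applies to $P_*$, and the patch $P(K)$ that it provides is large.
Then
\[
N=|P_*|+|P_*^c|\ge\bigl(9+\sigma(P_*)\bigr)+\bigl(22-\sigma(P_*)+s\bigr)\ge45,
\]
a contradiction.

\medskip
Call a large patch \emph{extremal} if its overlap is $s$ and its value is as large as possible subject to this.
Let $P$ be any extremal patch, and let $K$ be any free space of $P$ with $R(K)=\Phi(P)-s$.
Put $P'=P(K)$ and $\sigma'=\sigma(P')$.
By Lemmas~\ref{lem:patch} and~\ref{lem:free}(a),
\begin{equation}\label{eq:succ}
|P'|\ge\Phi(P)-s+\sigma'\ge21-s+\sigma'.
\end{equation}

\noindent\textbf{(2) We have $\sigma'\le13$.}
The sets $P$ and $P'$ are disjoint and $|P|\ge6+s$, so $42\ge27+\sigma'$ and $\sigma'\le15$.
If $\sigma'\in\{14,15\}$, then Lemma~\ref{lem:free}(b) gives $|(P')^c|\ge22-\sigma'+s$.
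Together with~\eqref{eq:succ}, this gives $N\ge43$, a contradiction.

\medskip
\noindent\textbf{(3) All the inequalities are equalities.}
Let $L$ be any free space of $P'$ with $R(L)=\Phi(P')-\sigma'$, and put $P''=P(L)$.
By Lemma~\ref{lem:free}(a), $P''$ is large, so $\sigma(P'')\ge s$.
It is disjoint from $P'$, and therefore
\begin{align*}
42\ge|P'|+|P''|&\ge\bigl(\Phi(P)-s+\sigma'\bigr)+\bigl(\Phi(P')-\sigma'+\sigma(P'')\bigr)\\
&\ge\Phi(P)+\Phi(P')\ge42 .
\end{align*}
Equality holds throughout. Hence
\[
\Phi(P)=\Phi(P')=21,\qquad v(P')=R(K),\qquad \sigma(P'')=s,\qquad P''=(P')^c .
\]
In particular $P\subseteq P''$.
Since $P$ is extremal and $P''$ has the same overlap, $|P|\ge|P''|$.
So $P''$ and $P$ are the same set of terms, the patch $P''$ is extremal, and $P'=P^c$.

\medskip
\noindent\textbf{(4) The equalities hold in every direction.}
Let $P$ have type $(i,d)$, and let $j$ be the other side.
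Since $\Phi(P)=\Phi(P')=21$, Lemma~\ref{lem:free}(a) shows that either free space of $P$ can serve as $K$, and either free space of $P'$ can serve as $L$.
So $K$ can have either direction other than $d$, and $L$ can have either direction other than that of $K$.
Thus $L$ can have any of the three directions.

By (3), the set $P$ is therefore an extremal patch of type $(i,e)$ for every $e$.
Apply (3) and Lemma~\ref{lem:free}(a) to each of these three patches.
It follows that the spaces $K_e=V_e^j[P]$ have a common dimension $\ell\in\{3,4,6\}$, that $P(K_e)=P^c$, and that $v(P(K_e))=R(K_e)=R_\ell$.
This contradicts Lemma~\ref{lem:rigid}.
\qed

\subsection{Proof of Theorem~\ref{thm:two}(b)}

Suppose $N\le44$, and assume that the given direction is $d=0$.
Put $P_e=P(V_e^1)$, which has value at least 23 by (F3).
Let $Q$ be the set of terms whose factors vanish on all three spaces $V_0^1,V_1^1,V_2^1$.

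\medskip
\noindent\textbf{(1) If $\sigma(P_e)\le15$, then $P_e^c=Q$.}
If $\sigma(P_e)\in\{14,15\}$, then Lemma~\ref{lem:free}(b) gives $N\ge23+22$, which is impossible.
So $\sigma(P_e)\le13$.
For a free space $K$ with $R(K)=\Phi(P_e)-\sigma(P_e)$, we get
\[
44\ge|P_e|+|P(K)|\ge23+\Phi(P_e)+\sigma(P(K))\ge44 .
\]
Hence $\Phi(P_e)=21$, and both free spaces can serve as $K$.
For each of them,
\[
P(K)=P_e^c,\qquad v(P(K))=R(K),\qquad \sigma(P(K))=0 .
\]
The two zero overlaps together cover all three directions on side 1, so $P_e^c\subseteq Q$.
Conversely, $P_e\subseteq\supp V_e^1$ is disjoint from $Q$.

\medskip
\noindent\textbf{(2) This applies to every $e$.}
By hypothesis $|P_0|\le44-6$, so $\sigma(P_0)\le15$.
By (1), $P_0=Q^c$, and both of its free spaces have dimension at least 3.
For $e\in\{1,2\}$ we have $P_e\subseteq Q^c=P_0$.
One free space of $P_e$ therefore contains a free space of $P_0$, so $\sigma(P_e)\le15$.

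\medskip
Thus $P_0=P_1=P_2$ as sets, and the equalities found in (1) hold in every direction.
With Lemma~\ref{lem:free}(a), this contradicts Lemma~\ref{lem:rigid} for $P=P_0$ and $j=2$.
\qed

\section{Sources and Contributions}

\subsection{The Literature Used}

The program model and the bounds (F1) are due to Rudich and Rousseau~\cite{rr}, who built on Wang's table~\cite{wang20}.
Recursion with transposed blocks is Rosowski's idea~\cite{rosowski}, and Dumas, Pernet and Sedoglavic use transposed blocks to compute $AA^{\top}$~\cite{dps}.
Lemma~\ref{lem:program} adapts the reduction of Hopcroft and Kerr~\cite{hk}.
Its doubling of the terms parallels Ja'Ja's treatment of commutative algorithms~\cite{jaja}.

Strassen conjectured that rank is additive on direct sums~\cite{strassen73}.
Shitov disproved this in general~\cite{shitov}, so a bound for one product cannot simply be doubled.
Additivity is known for various small formats~\cite{jt,bpr}, and~\cite{bpr} also studies how the terms of a decomposition straddle the two summands.

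The substitution method goes back to Pan~\cite{pan}.
Averaging over a space of invertible matrices is standard over small fields~\cite{bd,shpilka}.
The end of Lemma~\ref{lem:rigid} is a commutator argument in the tradition of Strassen~\cite{strassen83}.
Dividing by a generic slice, as we do there, also appears in recent bounds for inner dimension two~\cite{jyang}.

\subsection{Our Contributions}

To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:two} are new.
Their main ingredient is the use of matroid union to pass back and forth between the two sides, starting from a patch of least overlap.
This lets the argument use every row of Wang's table, rather than only the rank of the unrestricted problem.

\section{Results}\label{sec:results}

For comparison, here is what the bound 23 gives directly.
The patch $P=P(V_0^1)$ has value at least 23, so Lemma~\ref{lem:patch} and~\eqref{eq:phi} give $N\ge23+\Phi(P)\ge41$.
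By Lemma~\ref{lem:program}, this yields 21 multiplications for transposing programs.
We know of no better earlier bound for either problem.
Table~\ref{tab:results} sets these values beside ours.

\begin{table}[!htb]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|c|c|c}
\hline
problem, with integer constants & directly from 23 & ours & upper bound\\ \hline
transposing programs & 21 & 22 & 23\\
\quad with six one-way multiplications & -- & 23 & 23\\
two independent products & 41 & 43 & 46\\ \hline
\end{tabular}
\caption{Numbers of multiplications for $3\times3$ matrices. All three upper bounds come from Laderman's algorithm~\cite{laderman}.}
\label{tab:results}
\end{table}

\section{Conclusion}

A recursive $3\times3$ algorithm with integer constants needs 22 multiplications even if it can transpose its blocks.
Its exponent is therefore at least $\log_3 22\approx2.814$, which is above Strassen's.
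If one with exactly 22 multiplications exists, it uses at least 17 of them in both orientations.

The natural complete statement is that $\tau$ has rank 46, which would make Laderman's algorithm optimal among all transposing programs with integer constants.
We have not proved this.
Our argument bounds $N$ by a sum of two values of $\Phi$, and the table guarantees only 21 or 22 for each of them where 23 would be needed.
The bound 43 also falls one short of ruling out a recursion on pairs of products that beats Strassen's, since $2\cdot3^{\log_2 7}\approx43.7$.
Finally, the proof works modulo 2, so it does not cover algorithms that use the constant $\tfrac12$.

\end{document}
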